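# Group privacy for concentrated differential privacy: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main technical theorem of Dwork and Rothblum's *Concentrated Differential Privacy* bounds the mean and the subgaussian standard of the privacy loss of a group. We prove it with one application of Hölder's inequality and one convexity argument. The proof needs weaker hypotheses and gives smaller error terms. A short refinement covers all group sizes and gives the exact order of the error term. In particular, the error-free bound that Dwork and Rothblum suspected is false.

## 1. Background and results

A random variable $X$ is *$\sigma$-subgaussian* if $\mathbb E e^{\lambda X}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. The least such $\sigma$ is its *standard*.

Let $P,Q$ be distributions whose mass functions, or densities, $p,q$ are positive on the same set. Their *privacy loss* is $L=\ln(p/q)$, evaluated at a sample from $P$. Write $D_{\rm subG}(P\|Q)\preceq(\mu,\tau)$ if $\mathbb EL\le\mu$ and $L-\mathbb EL$ is $\tau$-subgaussian. A mechanism $\mathcal M$ is *$(\mu,\tau)$-CDP* if this holds for $P=\mathcal M(x)$ and $Q=\mathcal M(y)$ whenever the databases $x,y$ differ in one row.

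Throughout, $\tau>0$, the group size is $s$, and $t=s\tau$.

### Previous results

**Theorem (Dwork–Rothblum [DR, Theorem 4.1]).** *Let $\mathcal M$ be $(\mu,\tau)$-CDP with $\mu\le\tau^2/2$, and let $x,y$ differ in $s$ rows. If $\tau s\log^3s$ is at most a sufficiently small constant, then*
$$D_{\rm subG}(\mathcal M(x)\|\mathcal M(y))\preceq\Big(\tfrac{t^2}{2}+\tilde O(t^{5/2}),\ \ t+\tilde O(t^{3/2})\Big).$$

Their proof takes several pages. It doubles the group size repeatedly, bounds all moments of the privacy loss at each doubling, and solves a nonlinear recurrence for the accumulated errors. It is the only earlier proof of the full statement that I know of.

Bun and Steinke [BS, §5] gave a simpler proof of group privacy for a relaxed notion, zCDP, which bounds the *uncentered* moment generating function. Their result gives inequality (3) below, and hence the mean bound $t^2/2$. However, their conversion back to CDP [BS, §4] loses a constant factor, so it does not give the standard $(1+o(1))t$ that the theorem asserts. Passing from zCDP through Gaussian differential privacy also loses a constant factor, even with the optimal conversion [CPA].

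### What is new

**Theorem 1.** *Let $\mathcal M$ be $(\mu,\tau)$-CDP, and let $x,y$ differ in $s$ rows. If $t=s\tau\le1$, then*
$$D_{\rm subG}(\mathcal M(x)\|\mathcal M(y))\preceq\Big(\tfrac{t^2}{2},\ \ t+t^{5/3}\Big).$$

This contains the Dwork–Rothblum theorem. For $s\ge2$ their hypothesis implies $t\le1$, and then $t^{5/3}\le t^{3/2}$. For $s=1$ their theorem is immediate from its assumptions.

Section 2 is the entire proof. It uses only Hölder's inequality, Jensen's inequality and Taylor's formula.

- Step 1 is a known observation; see [S, §4.1].
- Step 2 proves the Bun–Steinke bound, replacing their induction by one telescoping product.
- Step 3 is the main new point. For centered $X$, the function $(\mathbb Ee^{\lambda X}-1)/\lambda^2$ is convex. So it is enough to estimate it for large $|\lambda|$, where centering costs almost nothing. No higher moments have to be estimated.

Section 3, which is not needed for Theorem 1, determines the order of the error term.

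**Theorem 2.**

*(a) For every $t>0$, the conclusion of Theorem 1 holds with $t+t^2$ in place of $t+t^{5/3}$.*

*(b) For every $0<\tau\le1$ and $s\ge2$, there are a $(\tau^2/2,\tau)$-CDP mechanism with a one-bit output and two databases differing in $s$ rows whose centered privacy loss has standard at least $t+t^2/36$.*

Dwork and Rothblum suspected [DR, §1] that every $(\mu,\tau)$-CDP mechanism is $(s^2\mu,s\tau)$-CDP for groups of size $s$. Part (b) disproves this.

For completeness, Section 4 also proves their advanced composition theorem [DR, Theorem 1.1] from Step 1.

## 2. Proof of Theorem 1

For a pair $P,Q$ with privacy loss $L$, put
$$F_{P,Q}(\lambda)=\mathbb Ee^{\lambda L}=\int p^{\lambda+1}q^{-\lambda}.$$
Directly from the integral,
$$F_{P,Q}(0)=F_{P,Q}(-1)=1,\qquad F_{P,Q}(\lambda)=F_{Q,P}(-1-\lambda).\tag{1}$$

**Step 1: one row.** If $L-\mathbb EL$ is $\tau$-subgaussian, then $F_{P,Q}(a)\le e^{a\mathbb EL+a^2\tau^2/2}$ for all $a$. Taking $a=-1$ gives $\mathbb EL\le\tau^2/2$. Hence
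$$F_{P,Q}(a)\le e^{a(a+1)\tau^2/2}\qquad(a\ge0).\tag{2}$$

**Step 2: Hölder.** Change $x$ into $y$ one row at a time, and let $P_0,\dots,P_s$ be the output distributions. Fix $\lambda>0$ and put
$$a_i=s\lambda+i,\qquad c=s\lambda(\lambda+1),\qquad w_i=\frac{c}{a_i(a_i+1)}=\frac c{a_i}-\frac c{a_{i+1}}.$$
Since $c/a_0=\lambda+1$ and $c/a_s=\lambda$, the positive weights $w_0,\dots,w_{s-1}$ sum to $1$, and
$$p_0^{\lambda+1}p_s^{-\lambda}=\prod_{i=0}^{s-1}p_i^{\,c/a_i}\,p_{i+1}^{-c/a_{i+1}}=\prod_{i=0}^{s-1}\big(p_i^{\,a_i+1}p_{i+1}^{-a_i}\big)^{w_i}.$$
Hölder's inequality and (2) give
$$F_{P_0,P_s}(\lambda)\le\prod_{i=0}^{s-1}F_{P_i,P_{i+1}}(a_i)^{w_i}\le e^{sc\tau^2/2}=e^{\lambda(\lambda+1)t^2/2}.$$

From now on, $L$ is the privacy loss of $(P_0,P_s)$. The same bound holds for the reversed chain, so by (1),
$$\mathbb Ee^{\lambda L}\le e^{\lambda(\lambda+1)t^2/2}\qquad\text{for all }\lambda\notin(-1,0).\tag{3}$$
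In particular, all exponential moments of $L$ are finite. Let $m=\mathbb EL$. Jensen's inequality gives $\lambda m\le\lambda(\lambda+1)t^2/2$ for these $\lambda$. Taking $\lambda=-1$, and then $\lambda\downarrow0$, we obtain
$$0\le m\le t^2/2.\tag{4}$$

**Step 3: convexity.** Put $X=L-m$, $\eta=t^{2/3}\le1$ and $\sigma=t(1+\eta)$. We must show that $X$ is $\sigma$-subgaussian.

For $|\lambda|\ge1/\eta$, inequalities (3) and (4) already give
$$\ln\mathbb Ee^{\lambda X}\le\frac{\lambda^2t^2}{2}+\lambda\Big(\frac{t^2}2-m\Big)\le\frac{\lambda^2t^2(1+\eta)}{2},\tag{5}$$
which is at most $\lambda^2\sigma^2/2$.

For the remaining $\lambda$, use Taylor's formula and $\mathbb EX=0$ to write
$$\mathbb Ee^{\lambda X}=1+\lambda^2g(\lambda),\qquad g(\lambda)=\mathbb E\int_0^1(1-u)X^2e^{u\lambda X}\,du.$$
The function $g$ is a nonnegative mixture of exponentials in $\lambda$, so it is convex.

At $\lambda=\pm1/\eta$, the right side of (5) equals $A=\eta(1+\eta)/2$, because $t^2=\eta^3$. Since $A\le\eta\le1$, we have $e^A-1\le A+A^2\le(1+\eta)A$. Therefore
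$$g(\pm1/\eta)\le\eta^2(1+\eta)A=\sigma^2/2.$$
By convexity, $g\le\sigma^2/2$ on all of $[-1/\eta,1/\eta]$. On that interval,
$$\mathbb Ee^{\lambda X}\le1+\lambda^2\sigma^2/2\le e^{\lambda^2\sigma^2/2}.\qquad\blacksquare$$

## 3. The exact order of the error

### Proof of Theorem 2(a)

Steps 1 and 2 did not use $t\le1$, so (3) and (4) still hold. Write $F(\lambda)=\mathbb Ee^{\lambda L}$ and $K=\ln F$, and put
$$\rho=\frac{t^2}2,\qquad R=\frac1{t+\rho},\qquad\beta=\frac{2\rho}R.$$
Then $2(\rho+\beta)=(t+t^2)^2$, so we must prove
$$K(\lambda)-\lambda m\le(\rho+\beta)\lambda^2\qquad(\lambda\in\mathbb R).\tag{6}$$

For $\lambda\notin[-1,R]$, inequality (3) bounds the left side by $\rho\lambda^2+\lambda(\rho-m)$. The last term is at most $0$ if $\lambda<-1$, and at most $\rho\lambda^2/R$ if $\lambda>R$. So (6) holds there.

On $[-1,R]$, compare $F$ with the polynomial
$$C(\lambda)=1+\lambda(\lambda+1)(m+b\lambda),$$
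where $b$ is chosen so that $C(R)=F(R)$. It agrees with $F$ at $-1$, $0$ and $R$, and $C'(0)=m=F'(0)$. The remainder formula for Hermite interpolation gives, for some $\xi\in[-1,R]$,
$$F(\lambda)-C(\lambda)=\frac{F^{(4)}(\xi)}{24}(\lambda+1)\lambda^2(\lambda-R)\le0,$$
since $F^{(4)}(\xi)=\mathbb E[L^4e^{\xi L}]\ge0$.

To bound $b$, note that
$$\rho R(R+1)=\frac{1+t+\rho}{2+2t+\rho}\le1.$$
Thus (3) gives $F(R)\le1+2\rho R(R+1)$. Hence $m+bR\le2\rho$, and so $b\le\beta$. As $K\le F-1$, we conclude that
$$K(\lambda)\le(\lambda+1)(m\lambda+\beta\lambda^2)\qquad(-1\le\lambda\le R).\tag{7}$$

For $-1\le\lambda\le0$, this gives $K(\lambda)-\lambda m\le(m+\beta)\lambda^2$, which implies (6). For $0\le\lambda\le R$, average (3) and (7):
$$K(\lambda)=\frac{\lambda}{\lambda+1}K(\lambda)+\frac1{\lambda+1}K(\lambda)\le\rho\lambda^2+m\lambda+\beta\lambda^2.\qquad\blacksquare$$

### Proof of Theorem 2(b)

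We use the exact standard of a Bernoulli variable [BM]. If $B$ is Bernoulli with success probability $p\ne\frac12$ and $0<p<1$, then the squared standard of $B-p$ is
$$\frac{2p-1}{2\ln(p/(1-p))}.$$
In terms of the log-odds $\theta=\ln(p/(1-p))$, the standard is $1/v(\theta)$, where $v(\theta)^2=2\theta\coth(\theta/2)$. For $\theta\ge4$,
$$\frac{d}{d\theta}v(\theta)^2=2\coth\frac\theta2-\frac{\theta}{\sinh^2(\theta/2)}\ge2-\frac4\theta\ge1.$$

Define $\theta_0=4$ and $\theta_{i+1}=\theta_i+\tau v_i$, where $v_i=v(\theta_i)$. Then $1<v_0<3$, the $v_i$ increase, and
$$v_{i+1}^2\ge v_i^2+\tau v_i\ge(v_i+\tau/3)^2.$$
Hence $v_i/v_0\ge1+i\tau/9$.

On a database in $\{0,1\}^s$ with $i$ ones, let the mechanism output a bit $B$ with log-odds $\theta_i$. The privacy loss from a database with $i$ ones to one with $j$ ones is $(\theta_i-\theta_j)B$ plus a constant. After centering, its standard is therefore $|\theta_i-\theta_j|/v_i$.

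For $|i-j|=1$ this is at most $\tau$, so the mechanism is $(\tau^2/2,\tau)$-CDP by Step 1. For $i=0$ and $j=s$ it equals
$$\tau\sum_{i=0}^{s-1}\frac{v_i}{v_0}\ \ge\ s\tau+\frac{s(s-1)\tau^2}{18}\ \ge\ t+\frac{t^2}{36}.\qquad\blacksquare$$

## 4. Advanced composition

Step 1 also replaces the argument with "antipodal" distributions behind Theorems 3.5 and 1.1 of [DR]. Those theorems are the two statements below, with the larger quantity $\varepsilon(e^\varepsilon-1)/2$ in place of $\varepsilon^2/2$.

The results of this section are known [BS, S], and the reduction from approximate to pure privacy goes back to [DRV]. As in [DR], we take outputs to be discrete. Recall that $(\varepsilon,\delta)$-DP means $P(S)\le e^\varepsilon Q(S)+\delta$ for all events $S$ and all output distributions $P,Q$ on adjacent databases.

**Proposition 3.** *Every $(\varepsilon,0)$-DP mechanism is $(\varepsilon^2/2,\varepsilon)$-CDP. For $0<\delta<1$, the $k$-fold adaptive composition of $(\varepsilon,\delta')$-DP mechanisms is $(\varepsilon^*,k\delta'+\delta)$-DP, where*
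$$\varepsilon^*=k\varepsilon^2/2+\varepsilon\sqrt{2k\ln(1/\delta)}.$$

*Proof.* Assume $\varepsilon>0$; the case $\varepsilon=0$ follows by taking a limit. Hoeffding's lemma [H] says that a variable with values in $[-\varepsilon,\varepsilon]$ is $\varepsilon$-subgaussian after centering. Step 1 now gives the first claim, together with (2) for $\tau=\varepsilon$.

For the second claim, fix the adversary's coins. Let $p,q$ be the two conditional output laws in some round, given the history. Approximate privacy gives
$$\sum(p-e^\varepsilon q)_+\le\delta',\qquad\sum(e^{-\varepsilon}q-p)_+\le\delta'.$$
Let $\tilde p$ be $p+\gamma q$ clipped pointwise to $[e^{-\varepsilon}q,e^\varepsilon q]$. Its total mass is continuous in $\gamma$ and tends to $e^{\pm\varepsilon}$ as $\gamma\to\pm\infty$. Choose $\gamma$ so that the mass is $1$. If $\gamma\ge0$ then $\tilde p\ge\min(p,e^\varepsilon q)$, and if $\gamma\le0$ then $\tilde p\le\max(p,e^{-\varepsilon}q)$. In either case $\tilde p$ is within total variation distance $\delta'$ of $p$.

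Let $P,\tilde P,Q$ be the transcript laws generated by the conditional laws $p,\tilde p,q$. Coupling round by round shows that $P$ and $\tilde P$ are within total variation distance $k\delta'$. Applying (2) to $(\tilde p,q)$ in each round, starting from the last, gives
$$F_{\tilde P,Q}(\lambda)\le e^{k\lambda(\lambda+1)\varepsilon^2/2}\qquad(\lambda\ge0).$$
By Markov's inequality with $\lambda=\sqrt{2\ln(1/\delta)/(k\varepsilon^2)}$, the privacy loss of $(\tilde P,Q)$ exceeds $\varepsilon^*$ with probability at most $\delta$. Thus, for every event $S$,
$$P(S)\le\tilde P(S)+k\delta'\le e^{\varepsilon^*}Q(S)+\delta+k\delta'.$$
Averaging over the adversary's coins completes the proof. $\blacksquare$
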